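# Straightening for (∞,∞)-categories by acyclic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gepner and Heine that the Grothendieck construction for (∞,∞)-categories is an equivalence, compatible with the Gray enrichment. The new step is a rigidity theorem: an operation on cocartesian fibrations that commutes with base change, and is the identity over a point, is the identity. We prove it by acyclic models. The only coherence problem reduces to equations between cells of strict categories, and these hold for dimension reasons.

## 1. Introduction

An *ω-category* is a univalent (∞,∞)-category in the inductive sense. (Remark 7.2 explains why univalence is needed.) Let $\mathcal C$ be the ω-category of small ω-categories, and $\mathrm{Fib}(S)$ the ω-category of cocartesian fibrations over $S$. The Grothendieck construction sends $F\colon S\to\mathcal C$ to the oriented fibre
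$$\textstyle\int F=\{*\}\mathbin{\vec\times}_{\mathcal C}S\longrightarrow S .$$
Write $\mathfrak C$ and $\mathfrak{Fib}(S)$ for the Gray-enriched versions of $\mathcal C$ and $\mathrm{Fib}(S)$. Write $\mathrm{Fun}^{\boxtimes}(S,\mathfrak C)$ for the antioriented category of oriented functors. These notions are recalled in §6.

**Theorem A** ([GH, Theorems 1.8.2, 4.3.2, 4.4.2]). *Let $S$ be an ω-category.*

1. *The functor $\int\colon \mathrm{Fun}(S,\mathcal C)\to\mathrm{Fib}(S)$ is an equivalence of ω-categories. Its inverse sends $X$ to $s\mapsto \mathrm{Hom}(S_{s/\!/},X)$.*
2. *Mapping out of the slices in $\mathfrak{Fib}(S)$ is a fully faithful antioriented functor $\gamma\colon\mathfrak{Fib}(S)\to\mathrm{Fun}^{\boxtimes}(S,\mathfrak C)$, with an antioriented left adjoint. Its image consists of the oriented functors that factor through $\mathcal C$.*

The version for cartesian fibrations and presheaves follows by duality.

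### Previous proofs

For (∞,1)-categories, straightening is due to Lurie [Lu]. Hebestreit, Heuts and Ruit [HHR] gave a short proof, whose key step is that unstraightening preserves colimits. Nuiten [N] proved straightening in every finite dimension, by iterating a combinatorial equivalence between two kinds of fibrations of double categories. See also Moser, Rasekh and Rovelli [MRR]. Loubaton [Lo] proved straightening for ω-categories, using a theory of marked ω-categories.

The shortest proof of all of Theorem A known to me is that of Gepner and Heine [GH]. It is an induction on dimension. Each stage needs:

- the identification of $\int F$ with a lax colimit;
- a classification of enriched correspondences by bimodules;
- a coend formula for homs in pushouts of enriched categories;
- straightening over suspensions, and gluing over their wedges;
- flatness of fibrations, and descent from $\Theta$.

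### What is new

We replace all of these steps by the following theorem, which we prove directly.

**Theorem B (rigidity).** *Let $T_S$ be endofunctors of the underlying (∞,1)-categories of $\mathrm{Fib}(S)$, natural in $S$ under base change. If $T_*\simeq\mathrm{id}$, then $T_S\simeq\mathrm{id}$, naturally in $S$.*

The Yoneda lemma gives a left inverse $\mathrm{St}$ of $\int$. Theorem B, applied to $T=\int\circ\,\mathrm{St}$, shows that it is also a right inverse. We never glue fibrations, and we do not induct on the dimension of $S$. The only explicit computation is Lemma 3.2(b), about the slice of a disk.

We use no result proved in [GH], and no straightening theorem beyond ordinary (∞,1)-category theory. The results we quote are stated in §2 and §6. They come from earlier papers and are also inputs to [GH].

Several ideas are borrowed. Straightening by mapping out of slices is classical, and is used in [GH]. Acyclic models are due to Eilenberg and Mac Lane [EM]. Gaunt categories were used for rigidity arguments by Barwick and Schommer-Pries [BS]. Nuiten [N] constructs straightening and also proves it unique, whereas here rigidity comes first and gives the equivalence. The formal deduction of (2) from (1) follows [GH].

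## 2. Conventions and quoted results

We use (∞,1)-category theory freely. From enriched category theory we use the Yoneda lemma, and the fact that enriched presheaf categories are presentable, with pointwise limits, colimits and (co)tensors [Hi, He].

Let $\mathrm{Cat}$ be the (∞,1)-category underlying $\mathcal C$. We write $\mathrm{Map}$ for mapping spaces, and $X(x,y)$ or $\mathrm{Hom}$ for hom ω-categories. The disk $\mathbb D^n$ has first vertex $0$ and last vertex $1$, which coincide if $n=0$. An $n$-cell of $X$ is a functor $\mathbb D^n\to X$.

### Fibrations

Let $p\colon X\to S$ be a functor. An arrow $x\to x'$ is *cocartesian* if
$$X(x',y)\to X(x,y)\times_{S(px,py)}S(px',py)$$
is an equivalence for all $y$. Cartesian arrows are dual.

An $n$-cell with $n\geq1$ is an arrow in an $(n-1)$-fold iterated hom. Call it *marked* if this arrow is cocartesian ($n$ odd) or cartesian ($n$ even) for the functor induced by $p$. Then $p$ is a *cocartesian fibration* if:

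- every $n$-cell of $S$ has a marked lift with any prescribed lift of its source ($n$ odd) or target ($n$ even);
- marked cells are stable under whiskering, that is, under composition with cells of lower dimension.

Cartesian fibrations are defined by exchanging the parities. These are the notions of [F, GH]. "Fibration" alone means cocartesian fibration.

Marked lifts are unique up to equivalence. A marked cell over an invertible cell is invertible. The functors $X(x,y)\to S(px,py)$ are cartesian fibrations. If $m\colon x\to x'$ is marked over $f\colon s\to t$, and $y\in X_t$, then composition with $m$ is an equivalence
$$X_t(x',y)\simeq X(x,y)_f. \tag{2.1}$$

A *morphism* of fibrations is a commutative square that preserves marked cells. Let $\mathrm{Fib}$ be the resulting (∞,1)-category, with varying base. The base functor $\mathrm{Fib}\to\mathrm{Cat}$ is a cartesian fibration of (∞,1)-categories. Its fibre over the point is $\mathrm{Cat}$.

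In $\mathrm{Fib}(S)$, the hom from $X$ to $Y$ is the full subcategory of $\mathrm{Fun}_S(X,Y)$ on the morphisms. Coproducts are disjoint unions. The tensor of $X$ with an ω-category $A$ is $A\times X$, because every marked cell of $A\times X$ is a whiskering of a marked cell of some $\{a\}\times X$.

### Quoted results

**(Q1) Density** [R; Lo, Chapter 2]. Joyal's category $\Theta$ is dense in $\mathrm{Cat}$, and equivalences are detected on spaces of cells. An ω-category is *gaunt* if all its spaces of cells are sets. Gaunt ω-categories form a full subcategory of the ordinary category of strict ω-categories, and they include $\Theta$.

Put $\mathrm{Ar}\,K=\mathrm{Fun}^{\mathrm{oplax}}(\mathbb D^1,K)$ and $A\mathbin{\vec\times}_K B=A\times_K\mathrm{Ar}\,K\times_K B$. The slices are $K_{s/\!/}=\{s\}\mathbin{\vec\times}_KK$ and $K_{/\!/t}=K\mathbin{\vec\times}_K\{t\}$.

**(Q2) Arrows** [F, §4.1; O, Proposition 3.8.12]. The functor $(\mathrm{src},\mathrm{tgt})\colon\mathrm{Ar}\,K\to K\times K$ is a bifibration, naturally in $K$, with fibres $K(s,t)$. In particular, $\mathrm{tgt}$ is a cocartesian fibration whose marked cells are inverted by $\mathrm{src}$, and $K_{/\!/t}\to K$ is a cartesian fibration. For $f\colon s\to t$ there are equivalences over $K(s,t)$:
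$$K_{/\!/t}(f,\mathrm{id}_t)\simeq K(s,t)_{f/\!/},\qquad K_{s/\!/}(\mathrm{id}_s,f)\simeq K(s,t)_{/\!/f}. \tag{2.2}$$

**(Q3) Free fibrations** [F, Theorem 4.5.6]. For a functor $A\to S$ and a fibration $X\to S$, restriction to identity arrows is an equivalence
$$\mathrm{Map}_{\mathrm{Fib}(S)}(A\mathbin{\vec\times}_SS,\,X)\simeq\mathrm{Map}_{/S}(A,X).$$
This is the ω-categorical form of the free fibration formula of [GHN].

**(Q4) Construction of $\int$** [F, §4.6]. Pullback of $\mathcal C_{*/\!/}\to\mathcal C$ defines ω-functors $\int\colon\mathrm{Fun}(S,\mathcal C)\to\mathrm{Fib}(S)$, natural in $S$. Over a point $\int$ is the identity, so $(\int F)_s=F(s)$. The morphism $S_{s/\!/}\to\int S(s,-)$ selecting $\mathrm{id}_s$ is an equivalence. Remark 7.1 derives the last two statements, in this coherent form, from the objectwise formula [F, Lemma 4.6.8].

## 3. Cells in a fibration

An *$n$-problem* for a functor $X\to S$, over an $n$-cell $c$ of $S$, is a lift of $c|_{\partial\mathbb D^n}$ to $X$. Its *solutions* are the extensions to a lift of $c$. Call two problems *equivalent* if their spaces of solutions are equivalent.

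For $n\geq1$, an $n$-problem with vertices $x,y$ is the same thing as an $(n-1)$-problem for $X(x,y)\to S(px,py)$.

**Lemma 3.1.** *Let $p\colon X\to S$ be a cocartesian or cartesian fibration.*

**(a)** *A morphism $X\to Y$ of such fibrations over $S$ is an equivalence if it is one on every fibre.*

**(b)** *Let $n\geq 1$. If all $n$-cells in the fibres of $p$ are invertible, then all $n$-cells of $X$ are marked.*

**(c)** *Let $r\colon X\to K$ invert marked cells. Every $n$-problem for $(r,p)\colon X\to K\times S$ over $(d,c)$ is equivalent to an $n$-problem for $r\colon X_t\to K$ over $d$. Here $t$ is the last vertex of $c$ if $p$ is cocartesian, and the first vertex if $p$ is cartesian.*

*Proof.* Each part is an induction on $n$, for both variances at once. We write the cocartesian step.

(a) We show that the morphism is an equivalence on spaces of $n$-cells. This is clear for $n=0$. By (2.1), the induced morphisms on homs are again fibrewise equivalences, which gives the inductive step.

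(b) Every arrow is a marked arrow followed by an arrow in a fibre. This settles $n=1$. For $n>1$, apply induction to $X(x,y)\to S(px,py)$. By (2.1), its fibres are homs in fibres of $p$.

(c) This is clear for $n=0$. Otherwise, let $x,y$ be the vertices of the problem. Apply induction to the cartesian fibration $X(x,y)\to S(px,t)$. We obtain an equivalent $(n-1)$-problem over $d$ for
$$X(x,y)_f\to K(rx,ry),$$
for some arrow $f\colon px\to t$.

Choose a marked lift $m\colon x\to x'$ of $f$. Since $r(m)$ is invertible, univalence lets us identify $rx'$ with $rx$ along it. Then (2.1) is an equivalence over $K(rx,ry)$. So we have an $(n-1)$-problem for $X_t(x',y)\to K(rx',ry)$, which is an $n$-problem for $X_t\to K$ over $d$. ∎

**Lemma 3.2.**

**(a)** *The solution space of any $n$-problem for $K_{/\!/t}\to K$ is equivalent to the space of $(n+1)$-cells of $K$ with some fixed boundary.*

**(b)** *For $\mathbb D^n_{/\!/1}\to\mathbb D^n$ and for $\mathbb D^n_{0/\!/}\to\mathbb D^n$, every $n$-problem over the top cell has a solution.*

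*Proof.* (a) Apply Lemma 3.1(c) to the cartesian fibration $K_{/\!/t}\to K$, with $r$ the functor to the point. We get a space of $n$-cells with fixed boundary in a fibre $K(s,t)$.

(b) We use induction, the case $n=0$ being trivial. A problem for $\mathbb D^n_{/\!/1}$ has vertices $f$ and $\mathrm{id}_1$, where $f$ is an object of $\mathbb D^n(0,1)=\mathbb D^{n-1}$. By (2.2), it is a problem over the top cell for
$$\mathbb D^{n-1}_{f/\!/}\to\mathbb D^{n-1}.$$
We claim that $f=0$. This is automatic if $n=1$. If $n>1$, the given boundary includes an object over $0$, that is, an arrow $f\to0$. This forces $f=0$. So induction applies. The other case is dual. ∎

## 4. Proof of the rigidity theorem

Regard $T$ as an endofunctor of $\mathrm{Fib}$ over $\mathrm{Cat}$. It preserves base changes and is the identity on fibrations over a point. In particular $(TX)_s\simeq X_s$, naturally in $X$.

### Step 1. The universal case

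Let $EK$ be the fibration $\mathrm{tgt}\colon\mathrm{Ar}\,K\to K$. By (Q3), morphisms $EK\to X$ over $u\colon K\to S$ correspond to sections of $u^*X$. So $E\colon \mathrm{Cat}\to\mathrm{Fib}$ is left adjoint to the total space functor.

For a fibration $p\colon X\to S$, the counit $\varepsilon_X\colon EX\to X$ lies over $p$. For the fibration $K\to *$, the counit is $\mathrm{src}$, because $\mathrm{src}$ inverts marked cells and restricts to the identity on identity arrows.

Applying $T$ to this last counit gives a functor $r\colon TEK\to K$. It is natural in $K$ and inverts marked cells. On the fibre over $t$ it is the projection $K_{/\!/t}\to K$.

Let $q\colon TEK\to K$ be the structure map. Define
$$\pi\colon QK\to K$$
to be the pullback of $(r,q)\colon TEK\to K\times K$ along the diagonal. This is functorial in $K$.

By Lemma 3.1(c), an $n$-problem for $\pi$ over $c$ is equivalent to an $n$-problem for $K_{/\!/t}\to K$ over $c$, where $t$ is the last vertex of $c$. Lemma 3.2 therefore gives three facts.

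- **Discreteness.** If $K$ is gaunt, every problem for $\pi$ has a discrete space of solutions. By induction on the dimension of cells, $QK$ is gaunt.
- **Uniqueness.** If $K$ is gaunt and has only identity cells above dimension $n$, every $n$-problem for $\pi$ has at most one solution.
- **Existence.** If $K=\mathbb D^n$, every $n$-problem for $\pi$ over the top cell has a solution.

### Step 2. The map π has a natural section

First let $K$ range over gaunt ω-categories. By discreteness, we are working in an ordinary category of strict ω-categories.

We define a natural section $\sigma$ of $\pi$ on $n$-cells, by induction on $n$. Applying $\sigma$ to the boundary of the top cell of $\mathbb D^n$ gives an $n$-problem. By existence, it has a solution $z_n$ in $Q\mathbb D^n$. For $c\colon\mathbb D^n\to K$, put
$$\sigma(c)=Q(c)(z_n).$$
This is natural in $K$, lifts $c$, and commutes with source and target.

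To see that $\sigma$ is a functor, we check the equations of $n$-cells
$$\sigma(\mathrm{id}_e)=\mathrm{id}_{\sigma(e)},\qquad \sigma(a*_kb)=\sigma(a)*_k\sigma(b),$$
again by induction on $n$. By naturality, we may discard all nonidentity cells of $K$ above dimension $n$. The two sides of each equation lie over the same cell of $K$, and by induction they have the same boundary. By uniqueness, they are equal.

Now restrict $\sigma$ to $\Theta$. By density, $\mathrm{id}_{\mathrm{Cat}}$ is left Kan extended from $\Theta$. Hence, for every endofunctor $G$ of $\mathrm{Cat}$,
$$\mathrm{Nat}(\mathrm{id},G)\simeq\mathrm{Nat}(\mathrm{id}|_\Theta,G|_\Theta).$$
Taking $G=Q$ extends $\sigma$ to all of $\mathrm{Cat}$. Taking $G=\mathrm{id}$ shows that the extension is still a section of $\pi$. Thus we have functors
$$\sigma_K\colon K\to TEK,\qquad r\sigma_K\simeq\mathrm{id}\simeq q\sigma_K,$$
coherently natural in every ω-category $K$.

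### Step 3. The comparison map

For a fibration $X\to S$, define
$$\eta_X\colon X\xrightarrow{\ \sigma_X\ }TEX\xrightarrow{\ T\varepsilon_X\ }TX .$$
This functor is natural in $X\in\mathrm{Fib}$. It lies over $S$, naturally, because $q\sigma\simeq\mathrm{id}$.

If $S$ is a point, then $\eta_X=r\sigma_X\simeq\mathrm{id}$. For general $S$, naturality along $X_s\to X$ therefore shows that $\eta_X$ is an equivalence on every fibre.

### Step 4. The comparison map preserves marked cells

Let $z$ be a marked $n$-cell of $X$ over $c\colon\mathbb D^n\to S$. Let $j\colon\mathbb D^{n-1}\to\mathbb D^n$ be the source inclusion if $n$ is odd, and the target inclusion if $n$ is even. Consider the free fibration on $j$:
$$Y=\mathbb D^{n-1}\mathbin{\vec\times}_{\mathbb D^n}\mathbb D^n\longrightarrow\mathbb D^n .$$

By (Q3), $zj$ extends to a morphism $\varphi\colon Y\to X$ over $c$. Let $w$ be a marked lift to $Y$ of the top cell, with $wj$ the generating cell of $Y$. Uniqueness of marked lifts gives $\varphi(w)\simeq z$. Hence
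$$\eta_X(z)\simeq (T\varphi)(\eta_Y(w)).$$
Since $T\varphi$ preserves marked cells, it suffices to show that *every* $n$-cell of $TY$ is marked.

By (Q2), each fibre $Y_t$ is a cartesian fibration over $\mathbb D^{n-1}$ whose fibres are homs of $\mathbb D^n$. These homs have no noninvertible $n$-cells. By Lemma 3.1(b), every $n$-cell of $Y_t$ is marked for this cartesian fibration. It lies over an identity cell of $\mathbb D^{n-1}$, so it is invertible. Since $(TY)_t\simeq Y_t$, Lemma 3.1(b) now shows that every $n$-cell of $TY$ is marked.

So $\eta$ is a natural morphism of fibrations and a fibrewise equivalence. By Lemma 3.1(a), it is an equivalence $\mathrm{id}\simeq T$. This proves Theorem B. ∎

## 5. Proof of Theorem A(1)

Define $R\colon\mathrm{Fib}(S)\to\mathrm{Fun}(S,\mathcal C)$ as the restricted Yoneda embedding
$$RX(s)=\mathrm{Hom}\bigl(\textstyle\int S(s,-),X\bigr)=\mathrm{Hom}(S_{s/\!/},X).$$

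**Proposition 5.1.** *The functor $\int$ preserves tensors. On underlying (∞,1)-categories it has a left inverse $\mathrm{St}$, natural in $S$, which agrees with $R$ for each $S$.*

*Proof.* Evaluation and passage to fibres both preserve coproducts and tensors. So $\int$ preserves them too, by (Q4) and Lemma 3.1(a).

*Free diagrams.* Call a functor $P\colon K\to\mathcal C$ *free* if it is a set-indexed coproduct $\coprod_i A_i\times K(k_i,-)$. Then $\int P=\coprod_iA_i\times K_{k_i/\!/}$ is the free fibration on $\coprod_i A_i\to K$. By the Yoneda lemma and (Q3), restriction to the generators gives
$$\mathrm{Map}(P,F)\simeq\prod_i\mathrm{Map}(A_i,F(k_i)),\qquad \mathrm{Map}({\textstyle\int} P,X)\simeq\prod_i\mathrm{Map}(A_i,X_{k_i}). \tag{5.1}$$

In particular, evaluation at $\mathrm{id}_s$ is an equivalence $RX(s)\simeq X_s$. The action of $\int$ on homs gives a natural map $F\to R\int F$. Under this evaluation it is the identity of $F(s)$, so it is an equivalence. Applying $R$ therefore gives a natural map
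$$\mathrm{Map}({\textstyle\int} P,X)\longrightarrow\mathrm{Map}(P,RX). \tag{5.2}$$
By (5.1), this is an equivalence when $P$ lies in the full subcategory $\mathrm{Free}(S)$ of free diagrams.

*Free diagrams are dense.* This is the usual bar argument. Choose a set $I$ of objects of $S$ meeting every equivalence class. Evaluation $V\colon\mathrm{Fun}(S,\mathcal C)\to\prod_I\mathrm{Cat}$ is conservative and preserves colimits. Its left adjoint $L$ takes free values.

The bar resolution $B_\bullet=(LV)^{\bullet+1}F\to F$ splits after applying $V$. So $F=\operatorname{colim}B_\bullet$, and by (5.1) this colimit is preserved by $\mathrm{Map}(P,-)$ for every free $P$. Write $hF$ for the presheaf $\mathrm{Map}(-,F)$ on $\mathrm{Free}(S)$. Then
$$\mathrm{Map}(hF,hG)\simeq\lim\mathrm{Map}(hB_\bullet,hG)\simeq\lim\mathrm{Map}(B_\bullet,G)\simeq\mathrm{Map}(F,G).$$
Thus $h$ is fully faithful.

*Naturality in $S$.* Let $\mathcal G$ be the (∞,1)-category of pairs $(K,P)$ with $P$ free on $K$. A morphism consists of $v\colon K\to K'$ and $P\to v^*P'$. Put $\mathcal G_S=\mathcal G\times_{\mathrm{Cat}}\mathrm{Cat}_{/S}$. Taking presheaves in a larger universe, define
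$$N\colon\mathrm{Fib}(S)\to\mathrm{PSh}(\mathcal G_S),\qquad NX(K,P,u)=\mathrm{Map}({\textstyle\int} P,u^*X).$$
This is natural in $S$. Indeed, $NX$ classifies the right fibration $\mathcal G\times_{\mathrm{Fib}}\mathrm{Fib}_{/X}\to\mathcal G_S$, whose formation is functorial in $X\in\mathrm{Fib}$ and commutes with base change.

For $P$ as above, put $u_!P=\coprod_iA_i\times S(uk_i,-)$. By (5.1), the maps
$$(K,P,u)\to(S,u_!P,\mathrm{id})$$
exhibit $\mathrm{Free}(S)$ as a reflective subcategory of $\mathcal G_S$, and every $NX$ inverts them. Presheaves that invert these maps are the same as presheaves on $\mathrm{Free}(S)$.

Under this identification, (5.2) says that $N\simeq hR$, and hence $N\int\simeq h$. So $N\int$ is fully faithful and has the same essential image as $N$. Put
$$\mathrm{St}=(N{\textstyle\int})^{-1}\circ N .$$
This is a left inverse of $\int$ and agrees with $R$. It is natural in $S$ because $N$ and $\int$ are. ∎

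Now put $T=\int\circ\,\mathrm{St}$. It is natural in $S$. Over a point $\int$ is the identity, hence so are $\mathrm{St}$ and $T$. Theorem B gives $T\simeq\mathrm{id}$. So $\int$ is an equivalence on underlying (∞,1)-categories.

Since $\int$ preserves tensors, for every ω-category $A$ we have
$$\begin{aligned}\mathrm{Map}(A,\mathrm{Hom}(F,G))&\simeq\mathrm{Map}(A\times F,G)\\&\simeq\mathrm{Map}(A\times{\textstyle\int} F,{\textstyle\int} G)\simeq\mathrm{Map}(A,\mathrm{Hom}({\textstyle\int} F,{\textstyle\int} G)).\end{aligned}$$
Thus $\int$ is an equivalence of ω-categories. By the Yoneda lemma, its inverse is $R$. ∎

## 6. Proof of Theorem A(2)

An *oriented* category is a category right enriched in $\mathrm{Cat}$ with the Gray product $\boxtimes$. An *antioriented* category is left enriched. The category $\mathfrak C$ is $\mathrm{Cat}$ with both self-enrichments, given by $\mathrm{Fun}^{\mathrm{lax}}$ and $\mathrm{Fun}^{\mathrm{oplax}}$ respectively. The maps $A\boxtimes B\to A\times B$ let us regard any ω-category as oriented or antioriented, and they give a functor $\mathcal C\to\mathfrak C$.

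We quote two more results. Neither involves straightening.

**(Q5)** [O, Theorem 4.2.8]. The functor $J\colon\mathrm{Fun}(S,\mathcal C)\to\mathrm{Fun}^\boxtimes(S,\mathfrak C)$ is fully faithful on underlying (∞,1)-categories.

**(Q6)** [F, Lemma 5.1.5, Theorem 5.1.8]. Fibrations over $S$ and their morphisms form an antioriented subcategory $\mathfrak{Fib}(S)\subset\mathfrak C_{/S}$. Its homs $\mathrm{Fun}^{\mathrm{oplax,cocart}}_S(X,Y)$ extend those of $\mathrm{Fib}(S)$. It has cotensors
$$X^A=\mathrm{Fun}^{\mathrm{lax}}(A,X)\times_{\mathrm{Fun}^{\mathrm{lax}}(A,S)}S.$$

By definition, $\gamma$ is the restricted Yoneda embedding
$$\gamma X(s)=\mathrm{Fun}^{\mathrm{oplax,cocart}}_S(S_{s/\!/},X).$$
The inclusion of homs gives a natural map $JR\to\gamma$, compatible with evaluation at $\mathrm{id}_s$. By (Q6) and (Q3),
$$\mathrm{Map}(A,\gamma X(s))\simeq\mathrm{Map}_{\mathrm{Fib}(S)}(S_{s/\!/},X^A)\simeq\mathrm{Map}(*,(X^A)_s)\simeq\mathrm{Map}(A,X_s).$$
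So evaluation $\gamma X(s)\to X_s$ is an equivalence, and $\gamma\simeq JR$ on underlying categories. By part (1) and (Q5), this underlying functor is fully faithful with the stated image.

As a restricted Yoneda embedding, $\gamma$ preserves cotensors. Applying $\mathrm{Map}(A,-)$ to its action on enriched homs therefore gives
$$\mathrm{Map}(X,Y^A)\to\mathrm{Map}(\gamma X,\gamma(Y^A)),$$
which is an equivalence. Hence $\gamma$ is fully faithful as an antioriented functor.

Finally, $J$ is a functor between presentable categories that preserves limits and colimits, since these are pointwise. So the underlying functor of $\gamma$ has a left adjoint. The adjunction is antioriented because $\gamma$ preserves cotensors [He, Lemma 2.77]. This completes the proof of Theorem A. ∎

## 7. Two remarks on conventions

**Remark 7.1 (normalisation of $\int$).** The last two statements in (Q4) follow from naturality in $S$ and the objectwise equivalence $\int S(s,-)\simeq S_{s/\!/}$.

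Let $\Phi\colon\mathcal C\to\mathcal C$ be $\int$ over a point. Since $\Phi(*)=*$, its action on homs is a transformation of ω-functors $\nu\colon\mathrm{id}=\mathcal C(*,-)\to\Phi$.

Let $\Sigma A$ be the suspension of $A$, with objects $0,1$ and $\Sigma A(0,1)=A$. The fibrations $(\Sigma A)_{0/\!/}$ and $\int\Sigma A(0,-)$ are both free on their unique object over $0$. So they are equivalent naturally in $A$. Taking fibres over $1$ gives $\Phi\simeq\mathrm{id}$ on $\mathrm{Cat}$.

Thus $\nu$ becomes a natural endomorphism of $\mathrm{id}_{\mathrm{Cat}}$. By induction on $n$ it is the identity on $\mathbb D^n$, since the top cell is determined by its boundary. Disks generate $\mathrm{Cat}$ under colimits, so $\nu$ is invertible.

Finally, the morphism $S_{s/\!/}\to\int S(s,-)$ selecting $\mathrm{id}_s$ is an equivalence on the fibre over $t$, by naturality along $\Sigma(S(s,t))\to S$. Lemma 3.1(a) then applies.

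**Remark 7.2 (univalence).** The notation of [GH] also allows non-univalent categories, but Theorem A must be read with univalent fibres. To see this, take $S^1\times\mathbb D^1$ and replace its space of objects by $S^1\sqcup *$. The result is a fibration over $\mathbb D^1$. Its fibres are the space $S^1$ and the category $B$ with contractible space of objects and automorphism group $\mathbb Z$. Transport induces an isomorphism on automorphism groups, whereas every functor $S^1\to B$ is constant. So this fibration is not a Grothendieck construction.

Univalence of the base is no restriction. Let $S$ be any Segal $\Theta$-space, and consider fibrations over $S$ with univalent fibres. Their pullbacks to objects $\theta$ of $\Theta$ are univalent, by (2.1). Colimits of presheaves are universal, so the functor
$$\mathrm{Fib}(S)\to\lim_{\theta\to S}\mathrm{Fib}(\theta)$$
is fully faithful. Its composite with $\int$ is an equivalence by Theorem A. Hence $\int$ is an equivalence over $S$ too, and both sides depend only on the univalent completion of $S$.

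## References

Statement numbers in [F], [O] and [He] follow the versions cited in [GH].

- **[BS]** C. Barwick, C. Schommer-Pries, *On the unicity of the homotopy theory of higher categories*, arXiv:1112.0040.
- **[EM]** S. Eilenberg, S. Mac Lane, *Acyclic models*, Amer. J. Math. 75 (1953).
- **[F]** D. Gepner, H. Heine, *Fibrations in oriented category theory*, arXiv:2607.18418.
- **[GH]** D. Gepner, H. Heine, *Colimits in oriented category theory*, arXiv:2608.02592.
- **[GHN]** D. Gepner, R. Haugseng, T. Nikolaus, *Lax colimits and free fibrations in ∞-categories*, Doc. Math. 22 (2017).
- **[He]** H. Heine, *On bi-enriched ∞-categories*, preprint, 2024.
- **[HHR]** F. Hebestreit, G. Heuts, J. Ruit, *A short proof of the straightening theorem*, arXiv:2111.00069.
- **[Hi]** V. Hinich, *Yoneda lemma for enriched ∞-categories*, Adv. Math. 367 (2020).
- **[Lo]** F. Loubaton, *Categorical theory of (∞,ω)-categories*, arXiv:2406.05425.
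- **[Lu]** J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, 2009.
- **[MRR]** L. Moser, N. Rasekh, M. Rovelli, *An (∞,n)-categorical straightening-unstraightening construction*, arXiv:2307.07259.
- **[N]** J. Nuiten, *On straightening for Segal spaces*, arXiv:2108.11431.
- **[O]** D. Gepner, H. Heine, *Oriented category theory*, arXiv:2510.10504.
- **[R]** C. Rezk, *A Cartesian presentation of weak n-categories*, Geom. Topol. 14 (2010).
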